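\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Leb}{Leb}

\title{A short proof of the convergence of Fourier schemes for the statistical properties of Anosov maps on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
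\maketitle

\begin{abstract}
Crimmins and Froyland proved that two Fourier discretisations of the twisted transfer operator of a toral Anosov map $T$ recover its SRB measure, variance and large deviation rate function. We give a short proof of their theorem. A composition of $k$ maps close to $T$ equals $T^{k-1}$ followed by a single map close to $T$. The spectral gap of the unperturbed operator therefore places a fixed iterate of the discretised operator close, in norm, to a rank-one projection, and classical perturbation theory does the rest. The argument needs no weak norm, no uniform Lasota--Yorke inequality and no Keller--Liverani theorem, and the invariant measures converge in the strong norm. Applied to an interpolated norm, it also shows that the Fej\'er scheme converges for every Anosov diffeomorphism of a torus, with no condition on the stable directions.
\end{abstract}

\tableofcontents

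\section{Introduction}

Let $T$ be an Anosov diffeomorphism of $\TT^d$ with Sinai--Ruelle--Bowen (SRB) measure $\mu$, and let $g$ be a smooth centred observable. The Birkhoff sums of $g$ obey a central limit theorem (CLT) and a large deviation principle (LDP). The variance and the rate function can both be read off from the leading eigenvalue of the twisted transfer operator $h\mapsto\LL(e^{zg}h)$. We are concerned with recovering these quantities, and $\mu$ itself, from finite-rank approximations of $\LL$.

Crimmins and Froyland \cite{CF20} proved convergence for two such approximations. The first mollifies $\LL$ and then truncates its Fourier series. The second convolves $\LL$ with a kernel of possibly full support, such as the Fej\'er kernel, under the assumption that the translates of $\LL$ are uniformly bounded. We state both results together as Theorem~\ref{thm:main}. For an earlier scheme based on Ulam's method see \cite{BKL}; for certified computations of the variance in one dimension see \cite{Wormell,LNG}.

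The proof in \cite{CF20} works with a strong and a weak anisotropic norm of Gou\"ezel and Liverani \cite{GL}. It takes from \cite{GL} a uniform Lasota--Yorke inequality for random perturbations and a strong-to-weak distance estimate, and shows that these survive the discretisation. It then invokes the Keller--Liverani theorem \cite{KL} through its twisted version in \cite{CF19}. A separate argument transfers the result from the volume of an adapted metric to Lebesgue measure.

We replace this chain by the identity
\begin{equation}\label{eq:idea}
S_k\circ\dots\circ S_1=\Phi\circ T^{k-1},\qquad \Phi:=S_k\circ\dots\circ S_1\circ T^{-(k-1)}.
\end{equation}
If $k$ is fixed and the maps $S_i$ are close enough to $T$, then $\Phi$ is close to $T$. Its transfer operator is then bounded by a constant that \emph{does not depend on $k$}. So $k$ perturbed steps contract functions of mean zero as well as $k-1$ unperturbed steps do, up to that constant. For large $k$ the $k$th iterate of the perturbed operator is thus a small norm perturbation of a rank-one projection. Besides elementary properties of the norm, we import two facts from \cite{GL}, both also used in \cite{CF20}: the spectral gap of $\LL$, and a one-step norm bound for maps near $T$.

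Comparing a fixed iterate with the unperturbed one in operator norm is the strategy of Baladi and Young \cite{BY} for expanding maps. The closest argument we know for Anosov maps is that of Dragi\v{c}evi\'c and Sedro \cite{DS}, who obtain uniform contraction on mean-zero elements without \cite{KL}, but from two norms and a uniform Lasota--Yorke inequality. Agresti, Cooperman and Flynn \cite{ACF} perturb a finite-time contraction in an interpolated Sobolev norm, for random volume-preserving flows. We know of no earlier use of \eqref{eq:idea} in this problem. The splitting of a kernel into a near and a far part is taken from \cite{CF20}, and the passage from spectral data to limit laws is the usual Nagaev--Guivarc'h method \cite{Gouezel,HH}.

The new proof gives somewhat more. The invariant measures converge in the strong norm, where \cite{CF20} has the weak one. Moreover, \cite{CF20} verifies the assumption on translates only for an iterate of $T$, and only when the stable directions are nearly constant. We do not reprove that criterion. We show instead that the Fej\'er scheme does not need the assumption, provided the invariant measures are only asked to converge as distributions.

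The paper is arranged as follows. Section~\ref{sec:abstract} contains the classical perturbation theory that we use. Section~\ref{sec:anosov} turns \eqref{eq:idea} into a stability theorem, and Section~\ref{sec:fourier} deduces the theorem of Crimmins and Froyland. Section~\ref{sec:fejer} treats the Fej\'er scheme for arbitrary Anosov maps. Appendix~\ref{app:limit} gives the standard derivation of the limit laws. Appendix~\ref{app:KL}, on which nothing else depends, recovers the statements of \cite{CF20} that involve the Keller--Liverani condition.

\section{Twisted operators with an iterate of almost rank one}\label{sec:abstract}

In this section we apply ordinary norm perturbation theory \cite{Kato} to a family of operators, keeping the constants uniform. Let $E$ be a complex Banach space and $D_\theta=\{z\in\mathbb C:\abs z<\theta\}$. An operator $A\in L(E)$ is \emph{simple quasi-compact} if $A=\lambda\Pi+N$, where $\Pi$ is a rank-one projection, $\Pi N=N\Pi=0$, and the spectral radius of $N$ is less than $\abs\lambda$. We call $\lambda$ the \emph{leading eigenvalue}. A \emph{twist} is an analytic $L(E)$-valued map $M$, defined near $0$, with $M(0)=\Id$. We write $A(z)=AM(z)$, and $u\otimes\ell$ for the operator $h\mapsto\ell(h)u$. Throughout, $\epsilon$ ranges over $0$ and a set of positive numbers accumulating at $0$.

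\begin{proposition}\label{prop:abstract}
Let $\{A_\epsilon\}$ be bounded in $L(E)$, let $M$ be a twist, and let $\mu\in E$ and $\ell\in E^*$ satisfy $\ell(\mu)=1$. Assume the following.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item There is $K$ such that for every $\kappa>0$ one can find $k\ge1$ and, for all small $\epsilon\ge0$, vectors $u_\epsilon$ with $\ell(u_\epsilon)=1$, $\norm{u_\epsilon}\le K$ and $\norm{A_\epsilon^k-u_\epsilon\otimes\ell}\le\kappa$.
\item $\ell(A_\epsilon(z)^n\mu)\to\ell(A_0(z)^n\mu)$ as $\epsilon\to0$, for each $n$ and $z$.
\end{enumerate}
Then there are $\theta,\epsilon',C>0$ and $\beta<1$ such that $A_\epsilon(z)$ is simple quasi-compact for $\epsilon\le\epsilon'$ and $z\in D_{2\theta}$. Its leading eigenvalue $\lambda_\epsilon(z)$ and projection $\Pi_\epsilon(z)$ are analytic in $z$, and for all $n\ge0$
\begin{equation}\label{eq:gap}
\tfrac23\le\abs{\lambda_\epsilon(z)}\le\tfrac43,\qquad\norm{\Pi_\epsilon(z)}\le C,\qquad
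\norm{\lambda_\epsilon(z)^{-n}A_\epsilon(z)^n-\Pi_\epsilon(z)}\le C\beta^n.
\end{equation}
As $\epsilon\to0$, $\lambda_\epsilon$ and each of its derivatives converge to those of $\lambda_0$, uniformly on $\overline{D_\theta}$.
\end{proposition}

\begin{proof}
Put $K_1=3+6K\norm\ell$ and $c=\norm\ell\norm\mu\ge1$, and apply (H1) with $\kappa=1/(4cK_1^2)$. As the family is bounded, there is $\theta$, independent of $\epsilon$, such that $\norm{A_\epsilon(z)^k-A_\epsilon^k}\le\kappa$ on $D_{2\theta}$. Write $A=A_\epsilon(z)$ and $Q=u_\epsilon\otimes\ell$, so that $\norm{A^k-Q}\le2\kappa$.

Suppose $\abs w\ge1/3$ and $\abs{w-1}\ge1/3$. Then $(w-Q)^{-1}=(w-1)^{-1}Q+w^{-1}(\Id-Q)$ has norm at most $K_1$. By the Neumann series $R(w)=(w-A^k)^{-1}$ exists, and
\[
\norm{R(w)}\le2K_1,\qquad\norm{R(w)-(w-Q)^{-1}}\le4\kappa K_1^2=1/c.
\]
The Riesz projection $\Pi=\frac1{2\pi i}\oint_{\abs{w-1}=1/3}R(w)\dd w$ is therefore analytic in $z$, and $\norm{\Pi-Q}\le1/(3c)$. Projections at distance less than $1$ have equal rank, so $\Pi$ has rank one. Also $\abs{\ell(\Pi\mu)-1}\le1/3$.

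Since $\Pi$ commutes with $A$, we have $A\Pi=\lambda\Pi$, where $\lambda=\ell(A\Pi\mu)/\ell(\Pi\mu)$ is analytic in $z$ and $\abs{\lambda^k-1}<1/3$. On the other hand,
\[
\norm{A^{kj}(\Id-\Pi)}=\Bigl\lVert\frac1{2\pi i}\oint_{\abs w=1/3}w^jR(w)\dd w\Bigr\rVert\le K_13^{-j}.
\]
Thus $A$ is simple quasi-compact and \eqref{eq:gap} holds with $\beta=2^{-1/k}$. It follows that
\begin{equation}\label{eq:ratio}
\lambda_\epsilon(z)=\lim_{n\to\infty}\frac{\ell(A_\epsilon(z)^{n+1}\mu)}{\ell(A_\epsilon(z)^n\mu)}\qquad\text{uniformly in $\epsilon$ and $z$}.
\end{equation}
Now (H2) gives $\lambda_\epsilon\to\lambda_0$ pointwise on $D_{2\theta}$, and Vitali's theorem gives the last claim.
\end{proof}

\section{Stability of the statistical data of Anosov maps}\label{sec:anosov}

In this section we verify (H1) and (H2) for small random perturbations of an Anosov map.

\subsection{The unperturbed operator}

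Let $X$ be a compact connected smooth manifold, and let $T$ be a topologically transitive Anosov diffeomorphism of $X$ of class $\CC^{r+1}$, with $r>1$ real. Fix any probability measure $\omega$ with a smooth positive density, and put $\ell(h)=\int h\dd\omega$. The transfer operator of a $\CC^{r+1}$ diffeomorphism $S$ acts on $\CC^r=\CC^r(X,\mathbb C)$ and is defined by
\[
\int\varphi\,\LL_Sh\dd\omega=\int(\varphi\circ S)\,h\dd\omega .
\]
Thus $\LL_S\LL_{S'}=\LL_{S\circ S'}$ and $\ell\circ\LL_S=\ell$. We write $\LL=\LL_T$.

As in \cite{GL}, $\CC^r$ means the closure of the smooth functions in the $\CC^r$ norm. With this convention the $\CC^{r+1}$ diffeomorphisms form a topological group, and $S\mapsto\LL_Sh$ is continuous into $\CC^r$ for each $h\in\CC^r$.\footnote{For $s\ge1$ the map $S\mapsto f\circ S$ is continuous in $\CC^s$ when $f$ is smooth, and $\abs{f\circ S}_{\CC^s}\le C\abs f_{\CC^s}$ locally uniformly in $S$. By density, composition is jointly continuous. Continuity of inversion follows by bootstrapping with $D(S^{-1})=(DS)^{-1}\circ S^{-1}$.}

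\begin{definition}
A norm $\norm\cdot$ on $\CC^r$ is \emph{suitable} if there are $C_0>0$, $\gamma\in(0,1)$ and a $\CC^{r+1}$-neighbourhood $U$ of $T$ such that, for all $h,\varphi\in\CC^r$:
\begin{enumerate}[label=(N\arabic*)]
\item $\abs{\ell(h)}\le C_0\norm h$, $\ \norm h\le C_0\abs h_{\CC^r}$ and $\norm{\varphi h}\le C_0\abs\varphi_{\CC^r}\norm h$;
\item $\norm{\LL_Sh}\le C_0\norm h$ for every $S\in U$;
\item $\norm{\LL^nh}\le C_0\gamma^n\norm h$ for every $n\ge0$, if $\ell(h)=0$.
\end{enumerate}
\end{definition}

The Gou\"ezel--Liverani norm $\norm h_{p,q}$ is the supremum of $\abs{\int_W(v_1\cdots v_jh)\,\varphi}$ over $0\le j\le p$, admissible leaves $W$, vector fields $v_i$ of $\CC^r$ norm at most $1$, and $\varphi\in\CC^{q+j}_0(W)$ of norm at most $1$. The completion of $\CC^r$ in this norm is $\BB^{p,q}$. The definition will play no role beyond the following statement.

\begin{theorem}[\cite{GL}]\label{thm:GL}
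If $p\ge1$ is an integer, $q>0$ and $p+q<r$, then $\norm\cdot_{p,q}$ is suitable.
\end{theorem}

In \cite{GL}, (N1) is Lemma~3.2, the opening of Section~4 and Remark~4.3. Property (N2) is the boundedness assertion of Lemma~2.2, which is uniform near $T$ (see the opening of Section~7). Property (N3) is the spectral gap of Theorem~2.3. These are stated for a Riemannian volume, but changing $\omega$ only conjugates every $\LL_S$ by multiplication by one smooth positive function.

Let $E$ be the completion of $\CC^r$ in a suitable norm. By (N3), applied to $\LL1-1$, the sequence $\LL^n1$ converges exponentially fast to some $\mu\in E$. Then $\LL\mu=\mu$, $\ell(\mu)=1$ and
\begin{equation}\label{eq:unperturbed}
\norm{\LL^n-\mu\otimes\ell}\le C\gamma^n.
\end{equation}
We regard $m\in E$ as a measure if $\varphi\mapsto\ell(\varphi m)$ is integration against that measure. Since $\ell(\varphi\mu)=\lim_n\int\varphi\circ T^n\dd\omega$, the element $\mu$ is the SRB measure.

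Fix a probability measure $m\in E$, for instance $\mu$ or $\omega$. Fix also a real $g\in\CC^r$ with $\int g\dd\mu=0$ that is not of the form $\phi-\phi\circ T$ with $\phi\in L^2(\mu)$, and put $g_n=\sum_{j<n}g\circ T^j$. By (N1), $M(z)h=e^{zg}h$ is a twist, being the exponential of a bounded operator. Let $\lambda_0(z)$ be the leading eigenvalue of $\LL(z)$ for small $z$. The next lemma is standard; its proof is in Appendix~\ref{app:limit}.

\begin{lemma}\label{lem:limit}
Under $m$, the sums $g_n/\sqrt n$ converge in law to a centred Gaussian of variance $\sigma^2=\lambda_0''(0)>0$. Let $\theta$ be small enough, and put $\Lambda(t)=\log\abs{\lambda_0(t)}$. Then $g_n$ satisfies an LDP on $J=(\Lambda'(-\theta),\Lambda'(\theta))\ni0$ with rate function
\[
I(s)=\sup_{\abs t<\theta}\bigl(st-\Lambda(t)\bigr).
\]
That is, $n^{-1}\log m(g_n\ge ns)\to-I(s)$ for positive $s\in J$, and likewise for the lower tail.
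\end{lemma}

\subsection{Small perturbations}

For $h\in E$ the map $S\mapsto\LL_Sh$ is bounded and continuous on $U$, by (N1), (N2) and density. We may therefore average it.

\begin{definition}
A family $\{A_\epsilon\}\subset L(E)$ with $A_0=\LL$ is a \emph{small perturbation} of $\LL$ if, for small $\epsilon>0$,
\[
A_\epsilon=P_\epsilon+\Delta_\epsilon,\qquad P_\epsilon h=\int\LL_Sh\dd\nu_\epsilon(S),
\]
where $\norm{\Delta_\epsilon}\to0$ and the $\nu_\epsilon$ are probability measures on $U$ whose supports shrink to $T$.
\end{definition}

The following proposition is the heart of the paper.

\begin{proposition}\label{prop:key}
Let $\{A_\epsilon\}$ be a small perturbation of $\LL$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\norm{A_\epsilon}\le C_0+1$ for small $\epsilon$, and $A_\epsilon h\to\LL h$ for every $h\in E$.
\item For each $k\ge1$ we have $\norm{A_\epsilon^kh}\le C_0\norm{\LL^{k-1}h}+o(1)\norm h$ as $\epsilon\to0$, uniformly in $h$.
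\item $\limsup_{\epsilon\to0}\norm{A_\epsilon^k-\mu\otimes\ell}\le C\gamma^k$, with $C$ independent of $k$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:stability}
Let $\{A_\epsilon\}$ be a small perturbation of $\LL$. There are $\theta,\epsilon'>0$ such that, for $\epsilon\le\epsilon'$ and $z\in D_\theta$, the operator $A_\epsilon(z)$ is simple quasi-compact, with leading eigenvalue $\lambda_\epsilon(z)$ analytic in $z$. As $\epsilon\to0$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\norm{v_\epsilon-\mu}\to0$ for some eigenvectors $v_\epsilon$ of $A_\epsilon$ with eigenvalue $\lambda_\epsilon(0)$;
\item $\lambda_\epsilon''(0)\to\sigma^2$;
\item $\sup_{\abs t<\theta}\bigl(st-\log\abs{\lambda_\epsilon(t)}\bigr)\to I(s)$ uniformly for $s\in J$.
\end{enumerate}
\end{theorem}

Taking $\nu_\epsilon$ to be a point mass gives the deterministic result of \cite[Section~4]{CF20}. The details are in Appendix~\ref{app:limit}.

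\begin{corollary}\label{cor:det}
Suppose that $T_\epsilon\to T$ in $\CC^{r+1}$. There are an open interval $J'\ni0$ and numbers $\bar g_\epsilon\to0$ such that, for small $\epsilon$, the sums $\sum_{j<n}(g\circ T_\epsilon^j-\bar g_\epsilon)$ satisfy an LDP under $m$ on $J'-\bar g_\epsilon$. Their rate functions $I_\epsilon$ satisfy $I_\epsilon(s-\bar g_\epsilon)\to I(s)$ uniformly on $J'$.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Part (i) follows from (N2) and the continuity of $S\mapsto\LL_Sh$ at $T$.

For (ii), fix $k$. The diffeomorphism $\Phi=S_k\circ\dots\circ S_1\circ T^{-(k-1)}$ depends continuously on $(S_1,\dots,S_k)$, and equals $T$ when every $S_i$ does. Hence, for small $\epsilon$, it lies in $U$ whenever all the $S_i$ lie in the support of $\nu_\epsilon$. For such maps (N2) gives
\[
\norm{\LL_{S_k}\cdots\LL_{S_1}h}=\norm{\LL_\Phi\LL^{k-1}h}\le C_0\norm{\LL^{k-1}h}.
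\]
Averaging over $S_1,\dots,S_k$ yields $\norm{P_\epsilon^kh}\le C_0\norm{\LL^{k-1}h}$. This proves (ii), because $\norm{A_\epsilon^k-P_\epsilon^k}\le k(C_0+1)^{k-1}\norm{\Delta_\epsilon}\to0$.

For (iii), write
\[
A_\epsilon^k-\mu\otimes\ell=(A_\epsilon^k\mu-\mu)\otimes\ell+A_\epsilon^k(\Id-\mu\otimes\ell).
\]
The first term tends to $0$ in norm by (i). By (ii), the second has norm at most $C_0\norm{\LL^{k-1}-\mu\otimes\ell}+o(1)$, and \eqref{eq:unperturbed} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Proposition~\ref{prop:key}(iii) and \eqref{eq:unperturbed} give (H1) with $u_\epsilon=\mu$, and Proposition~\ref{prop:key}(i) gives (H2). Apply Proposition~\ref{prop:abstract}, and decrease $\theta$ so that Lemma~\ref{lem:limit} holds. Claim (2) is then immediate. So is (3), since the two suprema differ by at most $\sup_{\abs t<\theta}\bigl\lvert\log\abs{\lambda_\epsilon(t)}-\Lambda(t)\bigr\rvert$. For (1), take $v_\epsilon=\Pi_\epsilon(0)\mu$. By \eqref{eq:gap},
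\[
\norm{v_\epsilon-\mu}\le C\beta^n+\norm{\lambda_\epsilon(0)^{-n}A_\epsilon^n\mu-\mu}.
\]
For fixed $n$ the last term tends to $0$ with $\epsilon$. Now let $n\to\infty$.
\end{proof}

\section{Fourier approximation on tori}\label{sec:fourier}

In this section we show that both schemes of \cite{CF20} are small perturbations. Let $X=\TT^d$, where every Anosov diffeomorphism is transitive \cite[Section~18.6]{KH}. Write $\omega=\varrho\Leb$, let $\abs y$ be the distance from $y$ to $0$, and put $\tau_yh(x)=h(x-y)$. Convolutions and Fourier coefficients refer to Lebesgue measure. Let $\Gamma_n$ be the projection onto the span of the modes $e_\xi(x)=e^{2\pi i\xi\cdot x}$ with $\max_i\abs{\xi_i}\le n$. For kernels $q_\epsilon\in L^1(\Leb)$ consider the conditions
\begin{enumerate}[label=(S\arabic*)]
\item $q_\epsilon\ge0$ and $\int q_\epsilon(y)\dd y=1$;
\item $q_\epsilon$ is supported in $\{\abs y\le\epsilon\}$;
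\item $\int_{\abs y>\eta}q_\epsilon(y)\dd y\to0$ as $\epsilon\to0$, for every $\eta>0$.
\end{enumerate}
When $q_\epsilon$ is smooth, let $n_0(\epsilon)$ be the least $n$ with
\begin{equation}\label{eq:n0}
\sum_{\max_i\abs{\xi_i}>n}\abs{\hat q_\epsilon(\xi)}(1+\abs\xi)^{2r}\le\epsilon.
\end{equation}

\begin{theorem}[Crimmins--Froyland {\cite[Sections 5 and 6]{CF20}}]\label{thm:main}
Let $T$ be a $\CC^{r+1}$ Anosov diffeomorphism of $\TT^d$, let $p,q$ be as in Theorem~\ref{thm:GL}, and let $g$ be as in Section~\ref{sec:anosov}. Put $A_0=\LL$, and for $\epsilon>0$ define $A_\epsilon$ in either of the following ways.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A_\epsilon h=\Gamma_{n(\epsilon)}(q_\epsilon*\LL h)$, where the $q_\epsilon$ are smooth and satisfy \textup{(S1)} and \textup{(S2)}, and $n(\epsilon)\ge n_0(\epsilon)$.
\item $A_\epsilon h=q_\epsilon*\LL h$, where the $q_\epsilon$ satisfy \textup{(S1)} and \textup{(S3)}, and
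\begin{equation}\label{eq:translates}
\sup_{y\in\TT^d}\norm{\tau_y\LL}_{p,q}<\infty.
\end{equation}
\end{enumerate}
Then all the conclusions of Theorem~\ref{thm:stability} hold on $\BB^{p,q}$. In particular, the invariant measure, the variance and the rate function are stable.
\end{theorem}

Case (b) includes the Fej\'er kernels $q_{1/n}=K_n$, where
\[
K_n(y)=\prod_{i=1}^d\frac1{n+1}\Bigl(\frac{\sin\pi(n+1)y_i}{\sin\pi y_i}\Bigr)^2,\qquad
\hat K_n(\xi)=\prod_{i=1}^d\Bigl(1-\frac{\abs{\xi_i}}{n+1}\Bigr)_+ .
\]
Indeed, each factor of $K_n$ is a probability density that is at most $1/(4ny_i^2)$ for $\abs{y_i}\le1/2$, so
\begin{equation}\label{eq:tail}
\int_{\abs y>\eta}K_n(y)\dd y\le\frac C{n\eta}.
\end{equation}

\begin{remark}
The statements in \cite{CF20} give convergence of $v_\epsilon$ in the weaker norm $\norm\cdot_{p-1,q+1}$, and convergence of the rate function on small compact sets. They also assume \eqref{eq:translates} for the weaker norm. The two reference measures treated there are two choices of $\omega$.
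\end{remark}

The proof uses two elementary estimates.

\begin{lemma}\label{lem:torus}
Let $\norm\cdot$ satisfy \textup{(N1)} and \textup{(N2)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\norm{\tau_y\LL-\LL_{T+y}}\to0$ as $y\to0$.
\item The Fourier multiplier with symbol $\psi$ has norm at most $C\sum_\xi\abs{\psi(\xi)}(1+\abs\xi)^{2r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A change of variables gives $\tau_y\LL h=(\varrho/\tau_y\varrho)\,\LL_{T+y}h$. As $y\to0$, the first factor tends to $1$ in $\CC^r$ and $T+y$ enters $U$. This proves (i). For (ii), (N1) gives $\norm{e_\xi}\le C(1+\abs\xi)^r$ and $\abs{\hat h(\xi)}=\abs{\ell(\varrho^{-1}e_{-\xi}h)}\le C(1+\abs\xi)^r\norm h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any choice of radii $\eta_\epsilon\to0$, write $q_\epsilon*\LL=P_\epsilon+\Delta_\epsilon'+\Delta_\epsilon''$ on $\CC^r$, where
\begin{equation}\label{eq:split}
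\begin{gathered}
P_\epsilon=\int_{\abs y\le\eta_\epsilon}q_\epsilon(y)\LL_{T+y}\dd y+\int_{\abs y>\eta_\epsilon}q_\epsilon(y)\LL\dd y,\\
\Delta_\epsilon'=\int_{\abs y\le\eta_\epsilon}q_\epsilon(y)(\tau_y\LL-\LL_{T+y})\dd y,\qquad
\Delta_\epsilon''=\int_{\abs y>\eta_\epsilon}q_\epsilon(y)(\tau_y\LL-\LL)\dd y.
\end{gathered}
\end{equation}
The operator $P_\epsilon$ is an average of transfer operators of maps that tend to $T$, and $\norm{\Delta_\epsilon'}\to0$ by Lemma~\ref{lem:torus}(i). So, for any suitable norm, $q_\epsilon*\LL$ is a small perturbation as soon as $\norm{\Delta_\epsilon''}\to0$.

In case (a) take $\eta_\epsilon=\epsilon$, so that $\Delta_\epsilon''=0$. Applying $\Gamma_{n(\epsilon)}$ adds a further error of norm at most $C\epsilon$, by Lemma~\ref{lem:torus}(ii) and \eqref{eq:n0}.

In case (b), by (S3) we can let $\eta_\epsilon\to0$ so slowly that $\int_{\abs y>\eta_\epsilon}q_\epsilon\to0$. Then $\norm{\Delta_\epsilon''}\to0$ by \eqref{eq:translates}.

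In both cases Theorem~\ref{thm:stability} applies.
\end{proof}

\section{The Fej\'er scheme for arbitrary Anosov maps}\label{sec:fejer}

In this section we remove \eqref{eq:translates} for the Fej\'er kernel. The scheme is a sequence of matrices, so we may analyse it in any suitable norm. We choose one close to the $L^1$ norm, for which translations are bounded. Let $\mathcal T_n$ be the range of $\Gamma_n$.

\begin{theorem}\label{thm:fejer}
Let $T$ be any $\CC^{r+1}$ Anosov diffeomorphism of $\TT^d$, and let $g$ be as in Section~\ref{sec:anosov}. There is $\theta>0$ such that, for large $n$ and $z\in D_\theta$, the operator $h\mapsto K_n*\LL(e^{zg}h)$ on $\mathcal T_n$ has a unique eigenvalue $\lambda_{1/n}(z)$ of largest modulus. This eigenvalue is algebraically simple and analytic in $z$, and it satisfies conclusions \textup{(2)} and \textup{(3)} of Theorem~\ref{thm:stability}, with $m=\mu$ or $m=\omega$. There are eigenvectors $v_{1/n}\in\mathcal T_n$ for $\lambda_{1/n}(0)$ such that
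\[
\sup_{\abs\varphi_{\CC^r}\le1}\Bigl\lvert\int\varphi\,v_{1/n}\dd\omega-\int\varphi\dd\mu\Bigr\rvert\to0.
\]
\end{theorem}

Fix $p,q$ as in Theorem~\ref{thm:GL}. For $0<a<1$ and $h\in\CC^r$ define
\[
\norm h_{(a)}=\inf\Bigl\{\sum_i\norm{h_i}_{L^1(\omega)}^{1-a}\norm{h_i}_{p,q}^a:\ h=\sum_ih_i\text{ is a finite sum in }\CC^r\Bigr\}.
\]
This is a standard construction of real interpolation \cite[Chapter~3]{BL}. Applying a linear map $A:\CC^r\to\CC^r$ to each $h_i$ shows that
\begin{equation}\label{eq:interp}
\norm A_{(a)}\le\norm A_{L^1(\omega)}^{1-a}\norm A_{p,q}^a .
\end{equation}

\begin{lemma}
$\norm\cdot_{(a)}$ is a suitable norm.
\end{lemma}

\begin{proof}
It is a seminorm by construction. Both $\norm\cdot_{L^1(\omega)}$ and $\norm\cdot_{p,q}$ satisfy (N1) and (N2), so $\norm\cdot_{(a)}$ does too, by its definition and \eqref{eq:interp}. In particular $\abs{\ell(\varphi h)}\le C\abs\varphi_{\CC^r}\norm h_{(a)}$, so it is a norm. The operator $h\mapsto\LL^n(h-\ell(h))$ has norm at most $2$ for $\norm\cdot_{L^1(\omega)}$ and at most $C\gamma^n$ for $\norm\cdot_{p,q}$. Hence \eqref{eq:interp} gives (N3), with $\gamma^a$ in place of $\gamma$.
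\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fejer}]
Use \eqref{eq:split} with $\epsilon=1/n$, $q_\epsilon=K_n$ and $\eta_\epsilon=n^{-1/2}$. Translations are uniformly bounded on $L^1(\omega)$, so \eqref{eq:tail} gives $\norm{\Delta_\epsilon''}_{L^1(\omega)}\le Cn^{-1/2}$. Since $\Delta_\epsilon''=K_n*\LL-P_\epsilon-\Delta_\epsilon'$, Lemma~\ref{lem:torus} and (N2) give $\norm{\Delta_\epsilon''}_{p,q}\le Cn^{d+2r}$. If $a<1/(2d+4r+1)$, then by \eqref{eq:interp}
\[
\norm{\Delta_\epsilon''}_{(a)}\le Cn^{a(d+2r)-(1-a)/2}\to0 .
\]
So $K_n*\LL$ is a small perturbation for $\norm\cdot_{(a)}$, and Theorem~\ref{thm:stability} applies on the completion. The twisted operators take values in $\mathcal T_n$, so their non-zero eigenvalues and generalised eigenspaces are those of their restrictions to $\mathcal T_n$. The last claim follows from conclusion (1) and (N1).
\end{proof}

\appendix

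\section{Proofs of the limit laws}\label{app:limit}

In this appendix we prove Lemma~\ref{lem:limit} and Corollary~\ref{cor:det} by the Nagaev--Guivarc'h method. We use the local G\"artner--Ellis theorem in the following form \cite{PS}; see also \cite[Lemma~XIII.2]{HH}. Let $Z_n$ be real random variables with $n^{-1}\log\mathbb Ee^{tZ_n}\to\Lambda(t)$ on $[-\theta,\theta]$, where $\Lambda$ is $\CC^2$, $\Lambda''>0$ and $\Lambda'(0)=0$. Then, for $0<s<\Lambda'(\theta)$,
\[
n^{-1}\log\mathbb P(Z_n\ge ns)\to-\sup_{\abs t<\theta}(st-\Lambda(t)).
\]
Applying this to $-Z_n$ gives the lower tail.

\begin{proof}[Proof of Lemma \ref{lem:limit}]
By \eqref{eq:unperturbed}, Proposition~\ref{prop:abstract} applies to the constant family $\LL$. We have $\ell(\LL(z)^nh)=\ell(e^{zg_n}h)$ for $h\in\CC^r$, hence for $h\in E$ by density. So \eqref{eq:gap} gives
\begin{equation}\label{eq:mgf}
\int e^{zg_n}\dd m=\lambda_0(z)^nc_n(z),
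\end{equation}
where the $c_n$ are analytic and uniformly bounded, and $c_n(0)=\lambda_0(0)=1$. By Cauchy's estimates their first two derivatives are uniformly bounded near $0$.

Take $m=\mu$ and differentiate \eqref{eq:mgf} at $0$. The first derivative gives $0=n\lambda_0'(0)+O(1)$, so $\lambda_0'(0)=0$. The second then gives $\int g_n^2\dd\mu=n\lambda_0''(0)+O(1)$, so $\sigma^2=\lambda_0''(0)\ge0$.

If $\sigma^2=0$, the averages $\phi_n=n^{-1}\sum_{j=1}^ng_j$ are bounded in $L^2(\mu)$, and $\phi_n-\phi_n\circ T=g-n^{-1}g_n\circ T\to g$. A weak limit point $\phi$ then satisfies $g=\phi-\phi\circ T$, which is excluded. Thus $\sigma^2>0$.

For general $m$, putting $z=it/\sqrt n$ in \eqref{eq:mgf} gives the limit $e^{-\sigma^2t^2/2}$, and hence the CLT. Finally, $\Lambda'(0)=0$ and $\Lambda''(0)=\sigma^2$. For small $\theta$ we therefore have $\Lambda''>0$ and $\abs{c_n-1}\le1/2$ on $[-\theta,\theta]$, and the LDP follows from \eqref{eq:mgf}.
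\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
The family $A_\epsilon=\LL_{T_\epsilon}$ is a small perturbation, so it satisfies the conclusions of Proposition~\ref{prop:abstract}. Since $\ell\circ A_\epsilon=\ell$, \eqref{eq:ratio} gives $\lambda_\epsilon(0)=1$. Hence \eqref{eq:mgf} holds for $T_\epsilon$ and $\lambda_\epsilon$, with bounds on $c_n$ that are uniform in $\epsilon$, and one $\theta$ serves for all small $\epsilon$.

The functions $\Lambda_\epsilon=\log\abs{\lambda_\epsilon}$ converge to $\Lambda$ in $\CC^2[-\theta,\theta]$. So $\Lambda_\epsilon''>0$ for small $\epsilon$, and $\bar g_\epsilon:=\Lambda_\epsilon'(0)\to0$. The G\"artner--Ellis theorem, applied to $\Lambda_\epsilon(t)-t\bar g_\epsilon$, gives the LDP with
\[
I_\epsilon(s-\bar g_\epsilon)=\sup_{\abs t<\theta}(st-\Lambda_\epsilon(t)),\qquad\Lambda_\epsilon'(-\theta)<s<\Lambda_\epsilon'(\theta).
\]
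Take for $J'$ any open interval containing $0$ whose closure lies in $J$.
\end{proof}

\section{The Keller--Liverani condition}\label{app:KL}

In this appendix we recover the remaining stability statements of \cite{CF20}. Let $\abs\cdot\le\norm\cdot$ be a second norm on $E$, and put $\norm A_{\mathrm{sw}}=\sup_{\norm h\le1}\abs{Ah}$. A family $\{A_\epsilon\}$ satisfies (KL) if there are $C,K>0$ and $\alpha\in(0,1)$ such that
\[
\lim_{\epsilon\to0}\norm{A_\epsilon-A_0}_{\mathrm{sw}}=0,\qquad\abs{A_\epsilon^nh}\le CK^n\abs h,\qquad\norm{A_\epsilon^nh}\le C\alpha^n\norm h+CK^n\abs h .
\]
We call these (KL1), (KL2) and (KL3).

First we show that both schemes satisfy (KL). Take $\norm\cdot=\norm\cdot_{p,q}$ and $\abs\cdot=\norm\cdot_{p-1,q+1}$. The norm $\abs\cdot$ satisfies (N1) and (N2), by the references given after Theorem~\ref{thm:GL}. By \cite[Lemmas 2.1 and 2.2]{GL}, the unit ball of $\BB^{p,q}$ is precompact for $\abs\cdot$, and
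\begin{equation}\label{eq:LY}
\norm{\LL^nh}\le C\alpha_0^n\norm h+C\abs h,
\end{equation}
where $\alpha_0<1$ is the bound of \cite{GL} on the essential spectral radius.

\begin{proposition}
In the setting of Theorem~\ref{thm:main}, assume in case \textup{(b)} that \eqref{eq:translates} also holds for $\abs\cdot$. For each $\alpha\in(\alpha_0,1)$, the family $\{A_\epsilon\}$, restricted to small $\epsilon$, satisfies \textup{(KL)}.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:key}(i) and the estimates in the proof of Theorem~\ref{thm:main} do not use (N3). So, for $\abs\cdot$, the $A_\epsilon$ are uniformly bounded and converge pointwise to $\LL$. The bound gives (KL2). The convergence is uniform on precompact sets, which gives (KL1). By Proposition~\ref{prop:key}(ii) and \eqref{eq:LY}, there is $k$ such that $\norm{A_\epsilon^kh}\le\alpha^k\norm h+C\abs h$ for small $\epsilon$. Iterating gives (KL3).
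\end{proof}

Conversely, the abstract theorem of \cite[Section~3]{CF20} on general (KL) families is a consequence of Proposition~\ref{prop:abstract}. The proof is a variant of the two-norm argument of \cite{DS}.

\begin{proposition}
Let $\{A_\epsilon\}$ satisfy \textup{(KL)}, and let $A_0$ be simple quasi-compact with leading eigenvalue $1$ and projection $\mu\otimes\ell$. Let $M$ be a twist with each $M(z)$ bounded for $\abs\cdot$. Then \textup{(H1)} and \textup{(H2)} hold. Consequently $\lambda_\epsilon''(0)$ converges, and the Legendre transforms of $\log\abs{\lambda_\epsilon}$ on $(-\theta,\theta)$ converge uniformly. Moreover $\Pi_\epsilon(z)$, $N_\epsilon(z)$ and their derivatives converge in $\norm\cdot_{\mathrm{sw}}$, uniformly on $\overline{D_\theta}$.
\end{proposition}

\begin{proof}
The family is bounded by (KL3), and $\norm{A_0^n-\mu\otimes\ell}\le C\gamma^n$ for some $\gamma<1$. Telescoping, with (KL1) and (KL2), gives
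\begin{equation}\label{eq:tele}
\norm{A_\epsilon(z)^n-A_0(z)^n}_{\mathrm{sw}}\to0\qquad\text{for each $n$ and $z$}.
\end{equation}
For every $n$ we have
\[
\abs{\ell(h)}\norm\mu\le C\gamma^n\norm h+\norm{A_0^nh}\le C(\gamma^n+\alpha^n)\norm h+CK^n\abs h .
\]
So $\ell(h)\to0$ whenever $\abs h\to0$ with $\norm h$ bounded. Together with \eqref{eq:tele}, this proves (H2).

By (KL3) there are $j$ and $C'$ with $\norm{A_\epsilon^jh}\le\frac12\norm h+C'\abs{A_\epsilon^0h}$. Iterating $i$ times and then using \eqref{eq:tele},
\begin{align*}
\norm{A_\epsilon^{ij}h}&\le2^{-i}\norm h+C'\sum_{l<i}2^{l+1-i}\abs{A_\epsilon^{lj}h}\\
&\le(\delta_i+o(1))\norm h+2C'\norm\mu\abs{\ell(h)}\qquad(\epsilon\to0),
\end{align*}
where $\delta_i=2^{-i}+CC'\sum_{l<i}2^{l+1-i}\gamma^{lj}$ tends to $0$ as $i\to\infty$.

Let $k=ij$. By (H2), $\ell(A_\epsilon^k\mu)\to1$. So for small $\epsilon$ the vectors $u_\epsilon=A_\epsilon^k\mu/\ell(A_\epsilon^k\mu)$ are bounded by a constant independent of $i$. Furthermore,
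\[
A_\epsilon^k-u_\epsilon\otimes\ell=A_\epsilon^k(\Id-\mu\otimes\ell)+(\ell(A_\epsilon^k\mu)-1)\,u_\epsilon\otimes\ell
\]
has norm at most $\delta_i\norm{\Id-\mu\otimes\ell}+o(1)$. This proves (H1).

The claims about $\lambda_\epsilon$ follow as in Theorem~\ref{thm:stability}. By \eqref{eq:gap} and \eqref{eq:tele}, $\Pi_\epsilon(z)$ and $N_\epsilon(z)=A_\epsilon(z)-\lambda_\epsilon(z)\Pi_\epsilon(z)$ converge in $\norm\cdot_{\mathrm{sw}}$ for each $z$. They are analytic and uniformly bounded, so Cauchy's estimates give locally uniform convergence on $D_{2\theta}$ of all their derivatives.
\end{proof}

\end{document}
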